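\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\def\e{\mathbb{E}}
\def\ma{\mathcal{A}}
\def\mb{\mathcal{B}}
\def\md{\mathcal{D}}
\def\me{\mathcal{E}}
\def\mf{\mathcal{F}}
\def\mg{\mathcal{G}}
\def\mo{\mathcal{O}}
\def\mr{\mathcal{R}}
\def\ms{\mathcal{S}}
\def\mt{\mathcal{T}}
\def\mv{\mathcal{V}}
\def\mw{\mathcal{W}}
\def\pub{\mathcal{R}_{\mathsf{pub}}}
\def\Def{\mathrm{Def}}
\def\bF{\mathbf{F}}
\def\bG{\mathbf{G}}
\def\bJ{\bar{J}}

\begin{document}
\title{The Capacity Region for Coordination via a Relay Is Uncomputable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two nodes that can talk only to a relay, over noiseless links of limited rate, wish to produce i.i.d.\ samples of a given joint distribution. Haddadpour, Yassaee, Gohari and Aref bounded the rate region of this problem and left its characterization open. We show that no computable characterization exists: the non-achievable rate tuples cannot even be enumerated. Consequently, no single-letter formula with computable cardinality bounds describes the region, even to within a constant number of bits. This remains true when one forward link is removed. It also holds when the relay speaks over a single public link, which is the model of Kurri, Prabhakaran and Sarwate. The proof encodes the subgroup tests of Bowen, Chapman, Lubotzky and Vidick in a two-player game, and then hides the game in the target distribution.
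\end{abstract}

\section{Introduction}
In strong coordination, the nodes of a network must produce actions that are close in total variation to i.i.d.\ samples of a prescribed distribution \cite{CPC}. For two terminals the theory is well developed. Wyner \cite{Wyner} found the common randomness needed without communication. Cuff \cite{Cuff} found its tradeoff with one-way communication. Yassaee, Gohari and Aref \cite{YGA} gave a computable characterization for any fixed number of interactive rounds. A central goal has been to find such formulas for larger networks.

Coordination via a relay \cite{HYGA} is one of the smallest of these. Two nodes each send a message to a relay, the relay sends a message back to each, and the nodes then act. There are no sources and no noise. The authors of \cite{HYGA} proved an outer bound, and an inner bound based on the output statistics of random binning \cite{OSRB}. The bounds meet in several extreme cases, which include the problem of \cite{Cuff}. They also suggested a version with a public link from the relay. Kurri, Prabhakaran and Sarwate \cite{KPS} studied the case where this is the only forward link. They solved it for unlimited pairwise randomness and gave an inner bound in general. In both models the full region has remained open.

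We show that neither region has a computable description. No algorithm approximates it to within any fixed number of bits, and every effective method of proving converses misses some non-achievable point. The boundary with the solved cases is sharp. The region has a single-letter formula when one backward rate is zero or unlimited. It is uncomputable when both are finite, even if the relay never speaks to the first node.

Undecidability is known for exact network coding and related entropy problems \cite{Li,KY}, where the number of variables grows with the instance. Uncomputability is known for channels with memory \cite{EP}. Here the network is fixed and the target is memoryless; only the finite pmf varies. Recent counterexamples show that the inner bounds of Marton and of Zhang and Berger are not tight \cite{HLL,ZB}. Such examples exclude one formula at a time, whereas our theorem excludes all computable formulas for the present problem. Some restriction of this kind is needed, because very general first-order formulas do exist \cite{Li2}.

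The proof consists of two reductions. The first turns a two-player game into a distribution. Each node outputs a question and a list of random pads, and a winning pair of moves is marked by planting two related pads in the lists. The planted pair is almost invisible, so the relay may follow any block strategy for the game. However, if the backward rates can fix only one pad per symbol, then every code commits each node to a move. The forward rate thus measures the cost of playing the game. The second reduction builds a game whose cheapest strategies copy questions between coordinates according to permutations, and whose cost tells whether these permutations pass a given test. That last question is undecidable by the refutation of the Aldous--Lyons conjecture \cite{BCLV,BCV}, which builds on \cite{MIP}.

Several ideas are borrowed. The gain from mixing coordinates of a repeated game goes back to \cite{FRS}. We use the linearity test of \cite{BLR}, the not-all-equal test of \cite{Kalai}, and a two-source extraction argument in the style of \cite{CG}. Simulating an i.i.d.\ law through its type is as in \cite{BSST}.

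Section II gives the definitions and the two constructions. Section III states the results. Sections IV and V prove the achievability and converse parts of the reductions.

\section{Definitions}
\subsection{Notation}
Logarithms are binary, $[n]=\{1,\dots,n\}$, and $X_J=(X_j:j\in J)$. The density of a subset of a finite set is its relative size. If $S$ takes values in $\ms$, its \emph{deficiency} given $V$ is $\Def(S|V)=\log|\ms|-H(S|V)$. We write $h$ for the binary entropy function and $\vartheta(\epsilon,d)=h(\epsilon)+\epsilon\log d$. We use two standard facts.

First, suppose that two sequences of length $n$ over $d$ letters differ in an expected fraction at most $\epsilon\le1/2$ of the positions. By \emph{Fano's inequality}, exchanging one for the other changes an entropy or a mutual information by at most $n\vartheta(\epsilon,d)$. Second, for pmfs $P,Q$ and an event $\me$,
\begin{equation}\label{eq:ev}
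P(\me)\log\frac1{Q(\me)}\le D(P\|Q)+1 .
\end{equation}

\subsection{Problem Statement}
Let $q(y_1,y_2)$ be a pmf on a finite set. Nodes 1 and 2 and the relay have independent private randomness. Node $k$ sends the relay a message $M_{b_k}\in[2^{nR_{b_k}}]$. Having seen both, the relay sends node $k$ a message $M_{f_k}\in[2^{nR_{f_k}}]$. Node $k$ then outputs $Y_k^n$.

\begin{definition}[\cite{HYGA}]
The region $\mr(q)$ is the closure of the set of tuples $(R_{f_1},R_{b_1},R_{f_2},R_{b_2})$ for which there are codes such that the total variation distance between the law of $(Y_1^n,Y_2^n)$ and $q^{\otimes n}$ tends to zero.
\end{definition}

In the public-link model \cite{KPS}, $M_{b_1}$ and $M_{b_2}$ are independent and uniform, and the relay sends one message $M_0$ of rate $R_0$ to both nodes. We write $\pub(q)$ for the corresponding region of triples $(R_0,R_{b_1},R_{b_2})$. Grouping symbols shows that $\mr(q^{\otimes k})=k\mr(q)$, and likewise for $\pub$.

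\subsection{The distribution of a game}
\begin{definition}
A \emph{game} $\mg$ consists of finite sets $\ma,\mb$ of moves, a set $\mw\subseteq\ma\times\mb$ of winning pairs, and a rational pmf $\nu(x,z)$ on pairs of questions. Each move $a\in\ma$ answers one question $x(a)$, and each $b\in\mb$ answers one question $z(b)$. Every question pair in the support of $\nu$ must be answered by some winning pair. A \emph{play} is a random pair $(A^k,B^k)$ such that all $(A_i,B_i)$ lie in $\mw$ and the pairs $(x(A_i),z(B_i))$ are i.i.d.\ $\nu$. The \emph{cost} of the game is
\[
c(\mg)=\inf_{k}\ \inf_{\text{plays}}\ \frac1kI(A^k;B^k).
\]
\end{definition}

Let $\mathcal P_s$ be the finite set of pmfs on $\mw$ that have question marginal $\nu$ and whose conditional probabilities given the questions are multiples of $1/s$.

Fix $m\ge2$ and an odd prime $N$. Elements of $\mathbb F_N$ are called \emph{pads}. Two pads are \emph{adjacent} if their sum is a nonzero square. Each pad is adjacent to a fraction $\delta=(N-1)/2N$ of all pads. The \emph{slots} of node 1 are the elements of $\ma\times[m]$, and those of node 2 are the elements of $\mb\times[m]$. For $p\in\mathcal P_s$ we define a rational pmf $q_{p,N}$ by the following experiment.
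\begin{itemize}
\item Draw $(A,B)\sim p$. Independently draw uniform $u,u'\in[m]$ and a uniform pair $(\pi,\pi')$ of adjacent pads.
\item Put $\pi$ in slot $(A,u)$ and $\pi'$ in slot $(B,u')$. Fill all other slots with independent uniform pads. Call the two lists $S$ and $T$.
\item Output $Y_1=(X,S)$ and $Y_2=(Z,T)$, where $X=x(A)$ and $Z=z(B)$.
\end{itemize}
Each of $S$ and $T$ is uniformly distributed. A \emph{witness} for $(Y_1,Y_2)$ is a pair of slots whose moves answer $(X,Z)$, whose moves win, and whose pads are adjacent. Every point in the support of $q_{p,N}$ has a witness.

\subsection{The game of a Turing machine}
Let $K$ be a finite set of nonidentity elements of a finitely generated free group, and let $\mf$ be a family of subsets of $K$. Suppose that the group acts on a finite set, on the right. A point $i$ \emph{passes} if $\{w\in K:iw=i\}\in\mf$.

\begin{lemma}[\cite{BCLV,BCV}]\label{le:AL}
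There is an algorithm that maps a Turing machine $\mathsf M$ to such a pair $(K,\mf)$ with the following properties. If $\mathsf M$ halts, there are finite actions in which the fraction of passing points is arbitrarily close to $1$. If $\mathsf M$ does not halt, this fraction is bounded away from $1$ over all finite actions.
\end{lemma}

This is the reduction from the halting problem to the sofic value of a subgroup test. We have merged the finitely many challenges of the test into their conjunction, which preserves both properties. We may assume that $K$ and $\mf$ are nonempty: $K$ can be enlarged, and $\mf=\emptyset$ shows at once that $\mathsf M$ does not halt.

Let $\mathbb B$ be a ball of positive radius in the free group that contains $K$. A \emph{triangle} is a triple $\omega=(w_0,w_1,w_2)\in\mathbb B^3$ with $w_0w_1w_2=1$. Let $r$ be the number of triangles.

Take a bipartite graph $\Gamma\subseteq[P]\times[P]$ with $P\ge6|K|$. Give each edge a label $\ell\in\mathbb F_2^{3r}$, with coordinates $\ell_{\omega,l}$ indexed by triangles $\omega$ and $l\in\mathbb Z_3$. Let $\nu$ be uniform on $\Gamma$. We call $\Gamma$ \emph{balanced} if both marginals of $\nu$ lie between $1/2P$ and $2/P$.

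For a balanced labelled graph we define a game $\mg_\Gamma$ with question pmf $\nu$. A move of player 1 is $(F_w)_{w\in\mathbb B}\in[P]^{\mathbb B}$, and it answers $x=F_1$. A move of player 2 is $(G_w)_{w\in\mathbb B}\in[P]^{\mathbb B}$ together with $\varphi\in\mathbb F_2^{3r}$, and it answers $z=G_1$. The pair wins if
\begin{itemize}
\item[(W1)] $(F_w,G_w)\in\Gamma$ for all $w$;
\item[(W2)] $\{w\in K:F_w=x\}\in\mf$;
\item[(W3)] $\varphi_{\omega,l}=\ell_{\omega,l}(x,z)+\ell_{\omega,l+1}(F_{w_l},G_{w_l})$ for all $\omega=(w_0,w_1,w_2)$ and all $l$.
\end{itemize}
Every edge is answered by some winning pair, since $\mf\ne\emptyset$ and no vertex is isolated.

\section{Main Results}
\begin{theorem}\label{th:main}
The set of pairs $(q,R)$, where $q$ is a rational pmf, $R$ is a rational rate tuple and $R\notin\mr(q)$, is not recursively enumerable. This holds even for tuples with $R_{f_1}=0$ and $R_{b_1}=R_{b_2}$. The same is true of $\pub(q)$, even for triples with $R_{b_1}=R_{b_2}$.
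\end{theorem}

By a \emph{finite-letter formula} we mean a region of the following kind. From $q$ one computes a block length $k$, finitely many auxiliary alphabets, and finitely many non-strict rational linear inequalities in the rates and the joint entropies. (Markov conditions have this form.) The region is the set of rates that satisfy the inequalities for some joint pmf with marginal $q^{\otimes k}$.

\begin{corollary}\label{co}
The following hold for $\mr$ and for $\pub$, for every constant $C\ge0$.
\begin{enumerate}
\item No algorithm halts on all $(q,R)$ for which $R+(C,\dots,C)$ is outside the region, and on none for which $R$ is inside it.
\item No finite-letter formula is within $C$ bits per link of the region for all $q$.
\item For every sound, recursively axiomatized theory, there is a rational pair $(q,R)$ such that $R$ is outside the region but the theory does not prove this.
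\end{enumerate}
\end{corollary}
\begin{IEEEproof}
Run an algorithm as in 1) on $(q^{\otimes k},kR)$ for all $k$ in parallel. Since the region is closed, some run halts if and only if $R$ is outside it. This contradicts Theorem \ref{th:main}. For 2), the complement of a finite-letter formula is recursively enumerable, by compactness and the effective continuity of entropy. Testing $R+(C,\dots,C)$ against it would contradict 1) with $2C$ in place of $C$. For 3), the theorems of the theory are recursively enumerable.
\end{IEEEproof}

\begin{remark}
Both backward rates must be positive and finite for this to happen. If $R_{b_1}=0$, the region is given by requiring $R_{f_1}$ and $R_{f_2}+R_{b_2}$ to be at least Wyner's common information. If $R_{b_1}=\infty$, it is given by $R_{f_1}+R_{f_2}\ge I(U;Y_1)$ and $R_{f_2}+R_{b_2}\ge I(U;Y_1Y_2)$ for some $Y_1-U-Y_2$. The converses follow from \cite[Theorem 2]{HYGA}. For achievability, use Lemma \ref{le:in} below with $U,V$ constant in the first case, and with $V=Y_1$ and $W$ constant in the second. We make no claim about fixed small alphabets, since those of our distributions grow with the machine.
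\end{remark}

\begin{remark}
The inner bound of \cite{HYGA} (Lemma \ref{le:in}) comes without cardinality bounds. Still, the complement of its closure is recursively enumerable, so part 2) also applies to it and to each of its $k$-letter extensions.

To see this, replace $V$ by the point nearest to $p(y_1|V,W)$ in a rational $\epsilon$-net of the simplex. Do the same for $U$, and draw $Y_1,Y_2$ from these points. This moves $q$ by $O(\epsilon)$ and raises each information term by at most a computable $o(1)$. It bounds the alphabets of $V$ and $U$, and hence that of $W$ by the support lemma.

Conversely, auxiliaries for a pmf near $q$ give auxiliaries for $q$ at cost $o(1)$. Apply Part (1) of Section V-A with $n=1$, given $W$, and append its set $J$ to $W$. The new pmf $q'$ is near $q$ and supported within it. Hence $q=(1-\epsilon')q'+\epsilon'q''$ with $\epsilon'=o(1)$, and we take $W=(Y_1,Y_2)$ on the second component.
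\end{remark}

Theorem \ref{th:main} follows from the next two theorems. Given a game, $m\ge2$, $s\ge2|\mw|$ and an odd prime $N$, put
\[
R_b=\lceil\log N+2\log(m|\ma||\mb|)\rceil,\qquad
\eta=3\vartheta\Big(\frac{|\mw|}s,|\ma||\mb|\Big)+\log\Big(1+\frac2{m^2}\Big)+\log\frac N{N-1}.
\]
For rational $\rho>0$ let $\kappa=\lceil\rho\rceil$. Obtain $\hat q_{p,N}$ from $q_{p,N}$ by appending the same $\kappa$ independent uniform bits to both outputs. Consider the statements
\begin{equation}\label{eq:two}
(0,R_b,\rho,R_b)\in\mr(q_{p,N}),\qquad
\Big(\frac{\rho+\kappa}2,R_b+\kappa,R_b+\kappa\Big)\in\pub(\hat q_{p,N}).
\end{equation}

\begin{theorem}[From games to coordination]\label{th:relay}
Fix $\mg$, $m$, $s$ and $\rho$.

(a) If $\rho>c(\mg)+1+\eta$, both statements in \eqref{eq:two} hold for some $p\in\mathcal P_s$.

(b) If $\rho<c(\mg)+1$, then for all large $N$ both statements fail for every $p\in\mathcal P_s$.
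\end{theorem}

\begin{theorem}[From machines to games]\label{th:game}
For the game $\mg_\Gamma$ put $c_\Gamma=I(X;Z)+2r$, where $(X,Z)\sim\nu$, and $\epsilon_P=2\vartheta(3|K|/P,|\ma||\mb|)$.

(a) If $\mathsf M$ halts, then $c(\mg_\Gamma)\le c_\Gamma+\epsilon_P$ for every balanced labelled graph.

(b) If $\mathsf M$ does not halt, there is $\gamma>0$ such that, for all large $P$, some balanced labelled graph has $c(\mg_\Gamma)\ge c_\Gamma+\gamma$.
\end{theorem}

\begin{IEEEproof}[Proof of Theorem \ref{th:main}]
Suppose that one of the two sets is recursively enumerable. Given $\mathsf M$, enumerate all $(\Gamma,m,s,N,\rho)$ with $\rho>c_\Gamma+\epsilon_P+1+\eta$. Accept if, for one of them, the relevant statement in \eqref{eq:two} is found to fail for all $p\in\mathcal P_s$.

If $\mathsf M$ halts, the two parts (a) show that we never accept. Suppose that it does not halt. Since $\log|\ma||\mb|=O(\log P)$, we have $\epsilon_P\to0$. Choose $\Gamma$ as in Theorem \ref{th:game}(b) with $\epsilon_P<\gamma/4$. Choose $m,s$ so that $\eta<\gamma/4$ for all large $N$, and choose a rational $\rho$ with $\gamma/2<\rho-c_\Gamma-1<\gamma$. By Theorem \ref{th:relay}(b) we accept once $N$ is large enough. So the non-halting machines are recursively enumerable, which is false.
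\end{IEEEproof}

\section{Achievability}
\subsection{Review of the inner bounds}
\begin{lemma}[{\cite[Theorem 1]{HYGA}, \cite[Theorem 1]{KPS}}]\label{le:in}
Let $Y=(Y_1,Y_2)\sim q$ and $Y_1-VW-UW-Y_2$, with finite alphabets. Put $I_0=I(W;Y)$, $I_1=I(VW;Y)$, $I_2=I(UW;Y)$, $I_3=I(UVW;Y)$ and $I_4=I(U;V|W)$. A nonnegative tuple lies in $\mr(q)$ if
\[
R_{b_k}+R_{f_k}\ge I_k\ \ (k=1,2),\qquad R_{f_1}+R_{f_2}\ge I_0+I_4,\qquad \sum_{k=1}^2(R_{b_k}+R_{f_k})\ge I_0+I_3+I_4 .
\]
A nonnegative triple lies in $\pub(q)$ if
\begin{gather*}
R_0+R_{b_k}\ge I_k\ \ (k=1,2),\qquad R_0\ge I_4,\qquad 2R_0\ge I_0+I_4,\\
R_0+R_{b_1}+R_{b_2}\ge I_3+I_4,\qquad 2R_0+R_{b_1}+R_{b_2}\ge I_0+I_3+I_4 .
\end{gather*}
\end{lemma}

Note that $I_0+I_3+I_4\le H(V|W)+H(U|W)+2I_0$. So all conditions that involve a backward rate hold as soon as both backward rates are at least $\max\{H(V),H(U)\}+I_0$.

\subsection{Proof of Theorem \ref{th:relay}(a)}
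We first turn a cheap play into an exactly i.i.d.\ sequence of moves, and then apply Lemma \ref{le:in} to a block.

\emph{Part (1) of the proof: making the moves i.i.d.}
Fix $\zeta>0$ and a play with mutual information at most $c(\mg)+\zeta$ per symbol. Repeat it independently to a large length $k$. Its joint type converges in probability to a pmf on $\mw$ with question marginal $\nu$. Round this pmf to some $p\in\mathcal P_s$ at $\ell_1$ distance at most $|\mw|/s$.

Independently draw the type of $k$ i.i.d.\ samples of $p$, and alter as few pairs of the play as possible to reach this type. For large $k$, the expected fraction of altered pairs is at most $|\mw|/s$. Now reorder the positions by an independent uniform permutation $W$. The result $(A^k,B^k)$ is exchangeable and its type has the right law, so it is i.i.d.\ $p$. Write $\vartheta=\vartheta(|\mw|/s,|\ma||\mb|)$. The questions were i.i.d.\ before the alteration, so Fano's inequality gives
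\[
I(A^k;B^k|W)\le k(c(\mg)+\zeta+2\vartheta),\qquad I(W;X^kZ^k)\le k\vartheta .
\]

\emph{Part (2) of the proof: planting the pads.}
Complete the experiment of Section II-C independently at each position. Put $V=(A_i,u_i,\pi_i)_{i\le k}$ and $U=(B_i,u_i',\pi_i')_{i\le k}$. The outputs have law $q_{p,N}^{\otimes k}$, the Markov chain of Lemma \ref{le:in} holds, and
\[
I_4=I(A^k;B^k|W)+k\log(1/\delta).
\]
Given $(A,B)=(a,b)$, the density of $(S,T)$ with respect to the uniform law is $1/(\delta m^2)$ times the number of adjacent pairs among the slots $(a,\cdot)$ and $(b,\cdot)$. Under the uniform law these $m^2$ adjacency events are pairwise independent, because the adjacency graph is regular. By Jensen's inequality, the divergence from the uniform law is therefore at most $\log(1+\frac{1-\delta}{\delta m^2})\le\log(1+2/m^2)$. Hence
\[
I_0= I(W;X^kZ^k)+I(W;S^kT^k|X^kZ^k)\le k\vartheta+k\log(1+2/m^2).
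\]
Thus $I_0+I_4\le k(c(\mg)+\zeta+1+\eta)\le k\rho$ for small $\zeta$. Also $I_0\le k\log|\ma||\mb|$, so $\max\{H(V),H(U)\}+I_0\le kR_b$. This proves the first statement in \eqref{eq:two}.

For the second, append the common bits to $W$. This adds $k\kappa$ to $I_0$ and leaves $I_4$ unchanged. Moreover $I_4\le k\rho\le k(\rho+\kappa)/2$. \hfill\IEEEQED

\subsection{Proof of Theorem \ref{th:game}(a)}
Take an action on a set $[k]$ in which a fraction at most $|K|/P$ of the points fail. Let $(X_i,Z_i)_{i\le k}$ be i.i.d.\ $\nu$. At position $i$ play $F_w=X_{iw}$ and $G_w=Z_{iw}$, and define $\varphi_i$ by (W3). For each triangle and each $i$,
\[
\varphi_{i,\omega,0}+\varphi_{iw_0,\omega,1}+\varphi_{iw_0w_1,\omega,2}=0,
\]
because every label bit occurs twice in the sum. So $H(\varphi^k)\le2rk$. The mutual information between the two move sequences is at most $I(X^k;Z^k\varphi^k)\le kc_\Gamma$.

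Conditions (W1) and (W3) always hold. Condition (W2) holds unless $i$ fails, or $X_{iw}=X_i$ for some $w\in K$ with $iw\ne i$. So it is violated at an expected fraction at most $3|K|/P$ of the positions. At those positions, substitute a winning pair for the same questions. By Fano's inequality this costs at most $k\epsilon_P$. \hfill\IEEEQED

\section{Converse}
\subsection{Proof of Theorem \ref{th:relay}(b)}
Let $\chi(v)=1$ if $v\in\mathbb F_N$ is a nonzero square, and $\chi(v)=-1$ otherwise. We need two classical facts \cite[Chapter 5]{LN}. By Gauss sums, the matrix $(\chi(\pi+\pi'))$ has operator norm at most $\sqrt N+1$. By Weil's bound, the adjacencies of a uniform pad to a bounded number of distinct pads are within $O(N^{-1/2})$ of independent fair bits in total variation.

\begin{lemma}\label{le:mix}
Let $\ms\subseteq\mathbb F_N^{d}$ and $\mt\subseteq\mathbb F_N^{d'}$ have densities $\alpha$ and $\beta$. The pairs $(S,T)\in\ms\times\mt$ in which no pad of $S$ is adjacent to a pad of $T$ have density at least $2^{-dd'}\alpha\beta-2\sqrt{\alpha\beta/N}$ in $\mathbb F_N^{d+d'}$.
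\end{lemma}
\begin{IEEEproof}
Expand $\prod_{j,j'}\frac12(1-\chi(S_j+T_{j'}))$. In a nonconstant monomial choose one factor $\chi(S_j+T_{j'})$ and fix all other pads. The remaining factors form a function of $S_j$ times a function of $T_{j'}$, both of modulus one. By the norm bound and Jensen's inequality, the monomial times $1_{\ms}1_{\mt}$ has mean at most $2\sqrt{\alpha\beta/N}$ in modulus.
\end{IEEEproof}

Fix $p$, and suppose that a statement in \eqref{eq:two} holds for infinitely many $N$. Fix $\rho'>\rho$ and put $\Lambda=\log N$. We shall show that $\rho'\ge c(\mg)+1$. Since $\mathcal P_s$ is finite, this suffices. Implied constants do not depend on $N$ or $n$.

We claim that for each such $N$, and for arbitrarily large $n$, there are random variables with
\begin{equation}\label{eq:chain}
Y_1^n-V-U-Y_2^n,\qquad H(V),H(U)\le n(\Lambda+O(1)),\qquad I(V;U)\le n\rho',
\end{equation}
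whose outputs are within total variation $\epsilon\to0$ of $q_{p,N}^{\otimes n}$. In the first model, take $V=(M_{b_1},M_{f_1})$ and $U=(M_{b_2},M_{f_2})$. Then $I(V;U)\le H(M_{f_1})+H(M_{f_2})$, since the backward messages are independent.

In the public-link model, take $V=(M_{b_1},M_0)$ and $U=(M_{b_2},M_0)$, so that $I(V;U)\le2H(M_0)$. Let $K_1,K_2$ be the appended bits output by the two nodes. Then
\[
I(V;U)=I(VK_1;UK_2)\ge I(K_1;K_2)+I(V;U|K_1K_2),\qquad I(K_1;K_2)\ge n\kappa-o(n).
\]
Conditioning on $(K_1,K_2)$ preserves the Markov chain and the alphabet sizes. By Markov's inequality, some value of $(K_1,K_2)$ gives \eqref{eq:chain} with vanishing total variation distance.

\emph{Part (1) of the proof: making the support exact.}
Let $\mathcal Y_{1,i}$ be the set of values of $Y_{1,i}$ with probability at least $\epsilon^{1/3}$ given $V$. Define $\mathcal Y_{2,i}$ from $U$ in the same way. Let $J$ be the set of $i$ for which $\mathcal Y_{1,i}\times\mathcal Y_{2,i}$ is not inside the support of $q_{p,N}$. Each $i$ lies in $J$ with probability at most $\epsilon^{1/3}$.

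Append $J$ to both $V$ and $U$. For $i\in J$, output a fixed pair from the support. For $i\notin J$, node $k$ replaces an output outside $\mathcal Y_{k,i}$ by one inside. The Markov chain is preserved, and now every output pair has a witness. As $n\to\infty$, we have $H(J)/n\to0$. Also, the outputs can be coupled to an i.i.d.\ sequence from which they differ in a vanishing fraction of positions. For each $N$ we take $n$ so large that these errors, and their effects on entropies per symbol, are $o(1)$ as $N\to\infty$.

From now on $i$ is a uniform position, known to both nodes. By superadditivity of deficiency and \eqref{eq:chain},
\begin{equation}\label{eq:def}
\Def(S_i|V)\le\Lambda+O(1),\qquad \Def(T_i|V)=O(1).
\end{equation}
The second bound uses $I(T^n;V)\le I(U;V)$. The symmetric bounds hold given $U$.

\emph{Part (2) of the proof: each node commits to a pad.}
Given $V$, let $\ms$ and $\mt$ be the supports of $S_i$ and $T_i$. These lists are independent given $V$. So every $S\in\ms$ has a pad adjacent to some pad of every $T\in\mt$. By \eqref{eq:def}, $\mt$ has density at least $1/\Lambda$ with probability $1-o(1)$. Assume that it does.

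Suppose that $t$ members of $\ms$ pairwise share no pad. For each of them, consider the event that a uniform $T$ has no pad adjacent to any of its pads. By Weil's bound these events have probability $\Omega(1)$ and covariances $O(N^{-1/2})$. None of them occurs on $\mt$. Chebyshev's inequality gives $1/\Lambda=O(1/t+N^{-1/2})$, so $t=O(\Lambda)$. A maximal such family therefore gives a set of $O(\Lambda)$ pads, determined by $V$, that meets every member of $\ms$.

Let $\sigma_i$ be the first slot of $S_i$ that holds a pad from this set. If $\mt$ has density below $1/\Lambda$, let $\sigma_i$ be the first slot. Let $A_i$ be its move, $\pi_i$ its pad, and $S_i'$ the list of the other pads. Put $V^+=(V,X_i,\sigma_i,\pi_i)$.

Given $(V,X_i,\sigma_i)$, the deficiency of $S_i$ is at most $\Lambda+O(1)$, and that of $\pi_i$ is at least $(1-o(1))\Lambda$. Hence $\Def(S_i'|V^+)=o(\Lambda)$. So, with probability $1-o(1)$, the support $\ms'$ of $S_i'$ given $V^+$ has density at least $N^{-1/10}$. Define $\sigma_i',B_i,\pi_i',T_i',U^+$ and $\mt'$ for node 2 in the same way.

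\emph{Part (3) of the proof: the committed slots form a witness.}
Let $d=m|\ma|$. Call a pad \emph{blocked} if less than a fraction $2^{-d}$ of the lists in $\ms'$ have no pad adjacent to it. If $\ms'$ has density at least $N^{-1/10}$, Lemma \ref{le:mix} with $d'=1$ shows that the blocked pads have density $O(N^{-9/10})$. By the Markov chain, $\Def(T_i|V^+)=\Def(T_i|V)=O(1)$. So by \eqref{eq:ev}, with probability $1-o(1)$ no pad of $T_i$ is blocked. In particular $\pi_i'$ is not blocked. The symmetric statement holds for $\pi_i$.

Thus, with probability $1-o(1)$, the lists in $\ms'$ with no pad adjacent to $\pi_i'$ have density $\Omega(N^{-1/10})$. So do the lists in $\mt'$ with no pad adjacent to $\pi_i$. By Lemma \ref{le:mix} we can pick one list of each kind with no adjacency between the two. The lists $S_i'$ and $T_i'$ are independent given $(V^+,U^+)$, so this choice has positive probability, and the resulting output pair has a witness. The only candidate is $(\sigma_i,\sigma_i')$. Hence, with probability $1-o(1)$, the pair $(A_i,B_i)$ answers $(X_i,Z_i)$ and wins, and $\pi_i$ is adjacent to $\pi_i'$.

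\emph{Part (4) of the proof: the rate.}
Put $\Xi=(A^n,B^n)$. By the Markov chain,
\[
I(V;U)=I(VY_1^n;UY_2^n)\ge I(A^n;B^n)+I(\pi^n;\pi'^n|\Xi).
\]
The sequence $(A^n,B^n)$ differs from a play in a fraction $o(1)$ of positions. Its alphabets do not depend on $N$. So the first term is at least $n(c(\mg)-o(1))$.

For the second term, note that $\Def(S^n)=o(n)$, and that $\pi^n$ is selected from $S^n$ by $O(n)$ bits. So $\Def(\pi^n|\Xi)=O(n)$, and likewise for $\pi'^n$. As $I(\pi^n;\pi'^n|\Xi)=O(n)$, we get $\Def(\pi^n\pi'^n|\Xi)=O(n)$. Put $\Xi_i=(\Xi,\pi^{i-1},\pi'^{i-1})$. Then $\pi_i$ and $\pi_i'$ have average deficiency $O(1)$ given $\Xi_i$, and
\[
I(\pi^n;\pi'^n|\Xi)\ge\sum_iI(\pi_i;\pi_i'|\Xi_i).
\]
With probability $1-o(1)$ over $(i,\Xi_i)$, both conditional deficiencies are at most $\sqrt\Lambda$, and the pads are adjacent with conditional probability $1-o(1)$. In that case, by \eqref{eq:ev}, each conditional marginal has mass $1-o(1)$ on points of probability at most $N^{-3/4}$. The norm bound then shows that adjacency has probability $1/2+o(1)$ under the product of the marginals. By data processing, the mutual information is at least $1-o(1)$. Letting $N\to\infty$ gives $\rho'\ge c(\mg)+1$. \hfill\IEEEQED

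\subsection{A rigid graph}
\begin{lemma}\label{le:graph}
For all large $P$ there is a balanced labelled graph with the following properties, where $(X,Z)\sim\nu$.
\begin{itemize}
\item[(G1)] Two distinct vertices have at most one common neighbor.
\item[(G2)] For all real functions $f,g$ and all $u\in\mathbb F_2^{3r}$,
\[
\big|\e[f(X)g(Z)(-1)^{u\cdot\ell(X,Z)}]-1\{u=0\}\,\e f\,\e g\big|\le P^{-1/30}\|f\|_2\|g\|_2 .
\]
\item[(G3)] Let $f,g$ be partial maps of $[P]$ to itself, all of whose fibers have size at most $\phi P$. The probability that $(f(X),g(Z))$ is an edge other than $(X,Z)$ is $O(\sqrt\phi+P^{-1/20})$, with an absolute constant.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
Let $d=P^{1/10}$. Let $\Gamma_0$ contain each pair independently with probability $d/P$, and give its edges independent uniform labels. The following hold with probability tending to one. All degrees are $(1+o(1))d$. No two $4$-cycles share a vertex, since the expected number of such pairs is $O(d^8/P)$. By the matrix Bernstein inequality \cite{Tropp}, the adjacency matrix with signs $(-1)^{u\cdot\ell}$ is within $O(\sqrt{d\log P})$ of its mean in operator norm. That mean is zero for $u\ne0$ and has rank one for $u=0$.

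Obtain $\Gamma$ by deleting one edge from each $4$-cycle. This removes a matching, so $\Gamma$ is balanced and satisfies (G1). After normalizing by the degrees, the largest singular value for $u\ne0$ and the second largest for $u=0$ are $O(\sqrt{\log P/d})$. This gives (G2).

For (G3), fix $f$, $g$ and a set $\mathcal X\subseteq[P]$. Expose the edges of $\Gamma_0$ whose left end is outside $\mathcal X$. This determines the set of pairs $(x,z)$ with $x\in\mathcal X$, $f(x)\notin\mathcal X$ and $(f(x),g(z))\in\Gamma_0$. If there are $n_0$ such pairs, the number of them in $\Gamma_0$ is binomial with mean $n_0d/P$. It exceeds $\max\{6n_0d/P,\,4P\log P\}$ with probability at most $2^{-4P\log P}$. There are at most $2^{3P\log P}$ choices of $(f,g,\mathcal X)$. So with high probability this happens for none of them.

Let $\alpha_v$ and $\beta_{v'}$ be the densities of the fibers of $f$ and $g$. By the Cauchy--Schwarz inequality and (G1),
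\[
\Big(\sum_{(v,v')\in\Gamma}\alpha_v\beta_{v'}\Big)^2\le\sum_{v'}\beta_{v'}\Big(\sum_{v:(v,v')\in\Gamma}\alpha_v\Big)^2\le\sum_v\alpha_v^2+\max_{v'}\beta_{v'}\le2\phi .
\]
The deleted matching adds at most $\phi$ to the sum on the left, so $n_0=O(\sqrt\phi P^2)$. For a uniformly random $\mathcal X$, an edge with $f(x)\ne x$ and with image in $\Gamma$ is counted with probability $1/4$. Hence there are $O(\sqrt\phi Pd+P\log P)$ such edges. The edges with $g(z)\ne z$ are treated symmetrically.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{th:game}(b)}
Suppose that $c(\mg_\Gamma)\le c_\Gamma+o(1)$ along a sequence of graphs from Lemma \ref{le:graph} with $P\to\infty$. We shall construct finite actions in which almost all points pass. By Lemma \ref{le:AL}, this implies that $\mathsf M$ halts.

For any play of length $n$,
\[
I(A^n;B^n)=nI(X;Z)+D\big(P_{A^nB^n}\,\big\|\,\nu^{\otimes n}P_{A^n|X^n}P_{B^n|Z^n}\big).
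\]
The divergence is at least $\log(1/\lambda)$, where $\lambda$ is the probability of winning at all positions under its second argument. That argument is a mixture of deterministic strategies in which each player sees only his own questions. So some such strategy wins at all positions with probability at least $2^{-n(2r+o(1))}$. By repeating it, we may assume that $n\to\infty$.

Let $\mu$ be $\nu^{\otimes n}$ conditioned on this event. Then
\begin{equation}\label{eq:D}
D(\mu\|\nu^{\otimes n})\le n(2r+o(1)).
\end{equation}
From now on $X$ and $Z$ denote the whole question sequences, with law $\mu$, and $E_j=(X_j,Z_j)$. An \emph{entry} is an element $t$ of $\mt=[n]\times(\mathbb B\setminus\{1\})$. The values $F_t$ are functions of $X$, the values $G_t$ are functions of $Z$, and $(F_t,G_t)$ is always an edge. Parts (1)--(4) show that, apart from entries with a side that is cheap to describe, $(F_t,G_t)$ is a copy of some $E_j$. Parts (5) and (6) show that the copying is done by an action.

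We use the following conventions. Put $L=\log P$, and call a quantity \emph{negligible} if it is $o(nL)$. For a random set $\md\subseteq\mt$, the symbol $F_\md$ denotes the set $\md$ together with the values $(F_t)_{t\in\md}$. We write $\md\lesssim\md'$ if $\e|\md\setminus\md'|=o(n)$. A random set of entries has entropy $O(n)$, and entropy $o(n)$ if its expected size is $o(n)$. The letter $J$ denotes a uniformly random subset of $[n]$, independent of $(X,Z)$, with complement $\bJ$. Entropies are conditioned on all such auxiliary sets.

By \eqref{eq:D}, $H(X)\ge nL-O(n)$. Also by \eqref{eq:D}, any conditional mutual information among the $X_j$ and $Z_j$ that vanishes under $\nu^{\otimes n}$ is $O(n)$ under $\mu$. Every statement below has a mirror image with the players exchanged.

\emph{Part (1) of the proof: two tools.}
The first tool says that the players share little extractable information. For every fixed $J$ and every random variable $\xi$,
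\begin{equation}\label{eq:NE}
H(\xi|X_J)=O\big(H(\xi|X)+H(\xi|X_J,Z)+n\big).
\end{equation}
To prove it, put $\theta=0.51$. Balancedness gives $\|f\|_2\le(2P)^{\theta-1/2}\|f\|_{1/\theta}$. So (G2) gives $\e_\nu fg\le2\|f\|_{1/\theta}\|g\|_{1/\theta}$ for $f,g\ge0$. By induction the same holds on $k$ coordinates, with constant $2^k$. Take $f$ and $g$ to be the $\theta$-th powers of the marginal densities of a law $\mu'$ on $\Gamma^k$. The variational formula for divergence yields
\[
D(\mu'\|\nu^{\otimes k})\ge\theta D(\mu'_X\|\nu_X^{\otimes k})+\theta D(\mu'_Z\|\nu_Z^{\otimes k})-k .
\]
Apply this to the law of $E_{\bJ}$ given $(X_J,\xi)$, and average:
\[
H(\xi|X_J)+O(n)\ge\theta\big[2H(\xi|X_J)-H(\xi|X)-H(\xi|X_J,Z_{\bJ})\big].
\]
Moreover $H(\xi|X_J,Z_{\bJ})\le H(\xi|X_J,Z)+H(\xi|X)+I(X;Z_J|X_J,Z_{\bJ})$, and the last term is $O(n)$. Since $2\theta>1$, this proves \eqref{eq:NE}.

The second tool is a largest set of entries that $X_J$ nearly determines. After passing to a subsequence, there are sets $\md_J\subseteq\mt$, each a function of $X$, with the following property.
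\begin{itemize}
\item[(M)] $H(F_{\md_J}|X_J)$ is negligible. Every random set $\md$ with negligible $H(F_\md|X_J)$ satisfies $\md\lesssim\md_J$.
\end{itemize}
Indeed, for fixed $J$ and $\epsilon>0$, let $\Psi_J(\epsilon)$ be the maximum of
\[
\e|\md|-\frac{H(F_\md|X_J)}{\epsilon L}
\]
over sets $\md$ that are functions of $X$. Randomized sets do no better: write such a set as a function of $X$ and an independent seed, and condition on the seed. The function $\psi(\epsilon)=\e_J\Psi_J(\epsilon)/n$ is nondecreasing, with values in $[0,|\mathbb B|]$.

Pass to a subsequence along which $\psi$ converges to some $\psi_\infty$ at all rational $\epsilon$. Let $\epsilon'\to0$ so slowly that $\psi(\epsilon')\to\psi_\infty(0^+)$, and let $\md_J$ attain $\Psi_J(\epsilon')$. Then $H(F_{\md_J}|X_J)\le\epsilon'L|\mt|$ and $\e|\md_J|\ge n\psi(\epsilon')$. For $\md$ as in (M) and every fixed $\epsilon$, we have $\e|\md_J\cup\md|\le n\psi(\epsilon)+o(n)$. Letting $\epsilon\to0$ proves (M).

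Let $\me_J$ be the mirror sets for $G$ and $Z$. Let $\md_0$ and $\me_0$ be obtained in the same way with no conditioning. An entry is \emph{live} if it lies outside $\md_0\cup\me_0$.

\emph{Part (2) of the proof: a dichotomy.}
We claim that
\begin{equation}\label{eq:dich}
\mt\lesssim\md_J\cup\me_{\bJ}.
\end{equation}
Let $X'$ be a conditionally independent copy of $X$ given $(X_J,Z)$. Put $\mathcal N=\{t:F_t(X')\ne F_t(X)\}$. Outside $\mathcal N$ the values of $F$ can be read from $X'$. Hence $H(F_{\mt\setminus\mathcal N}|X_J,Z)=O(n)$. By \eqref{eq:NE} and (M), $\mt\setminus\mathcal N\lesssim\md_J$.

The pair $(X',Z)$ also has law $\mu$. So for $t\in\mathcal N$, the value $G_t$ is adjacent to the two distinct vertices $F_t(X)$ and $F_t(X')$. By (G1), $G_{\mathcal N}$ is a function of $(X,X')$. Therefore
\[
H(G_{\mathcal N}|X,Z_{\bJ})\le H(\mathcal N)+I(X';Z_J|X,Z_{\bJ})\le O(n)+I(X';Z_J|X_J,Z_{\bJ})=O(n).
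\]
The middle step uses $H(X'|X,Z)=H(X'|X_J,Z)$. The mirror images of \eqref{eq:NE} and (M) give $\mathcal N\lesssim\me_{\bJ}$. This proves \eqref{eq:dich}.

Next let $J_1,J_2,J_3$ be random sets, each uniform, whose intersection is always empty. We claim that
\begin{equation}\label{eq:fil}
\md_{J_1}\cap\md_{J_2}\cap\md_{J_3}\lesssim\md_0 .
\end{equation}
Let $\xi$ be $F$ restricted to the left side. Each $H(\xi|X_{J_l})$ is negligible. For any sets $J',J''$ we have the Shannon-type inequality
\[
H(\xi|X_{J'\cap J''})\le H(\xi|X_{J'})+H(\xi|X_{J''})+I(X_{J'};X_{J''}|X_{J'\cap J''}),
\]
whose last term is $O(n)$. Using it twice shows that $H(\xi)$ is negligible. Property (M) for $\md_0$ now gives \eqref{eq:fil}.

\emph{Part (3) of the proof: a live entry depends on one position.}
Put $u_t(J)=1\{t\in\md_J\}$ and $v_t(J)=1\{t\in\me_J\}$. In this part, a statement holds \emph{typically} if the expected number of live entries violating it is $o(n)$.

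Apply \eqref{eq:fil} and its mirror image to $(J,\bJ,\bJ)$. Typically $u_t(J)u_t(\bJ)=v_t(J)v_t(\bJ)=0$. Together with \eqref{eq:dich} for $J$ and for $\bJ$, this gives, typically,
\begin{equation}\label{eq:sd}
u_t(J)=v_t(J)=1-u_t(\bJ).
\end{equation}
Let $J_1,J_2$ be independent and let $J_3$ be their symmetric difference. This triple has empty intersection. So do the three triples obtained by complementing two of its members. By \eqref{eq:fil} and \eqref{eq:sd}, the sum $u_t(J_1)+u_t(J_2)+u_t(J_3)$ is typically even.

For $f=(-1)^{u_t}$ we have $\e f(J_1)f(J_2)f(J_3)=\sum_I\hat f(I)^3\le\max_I\hat f(I)$. So $u_t$ is typically $o(1)$-close to the parity of $|J\cap I|$ for some set $I\subseteq[n]$. By \eqref{eq:sd}, $I$ is nonempty.

Now choose the triple so that each position independently has one of the six nonconstant membership patterns, uniformly at random. The three parities are then all odd with probability $\frac18(1+3(-\frac13)^{|I|})$. This is at least $1/9$ if $|I|\ge2$. By \eqref{eq:fil}, typically $|I|=1$.

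Let $\tau(t)$ be a position $j$ for which $1\{j\in J\}$ is closest to $u_t$. It is a function of $X$. Define $\tau'(t)$ from $v_t$ in the same way; it is a function of $Z$. By \eqref{eq:sd} the two typically agree. Let $\mv$ be the set of live entries at which they agree, and let $\mo$ be the set of the other live entries. Then $\e|\mo|=o(n)$, and typically
\begin{equation}\label{eq:dict}
u_t(J)=v_t(J)=1\{\tau(t)\in J\}.
\end{equation}
Let $\Theta$ consist of $\mv$ and the restriction of $\tau$ to $\mv$. Either player can compute $\Theta$ once given $\mv$. So $H(\Theta)=O(n)$, by \eqref{eq:NE} with no conditioning.

\emph{Part (4) of the proof: a live entry is a copy.}
Put $\mt_j=\{t\in\mv:\tau(t)=j\}$. Let $\bF_j$ and $\bG_j$ be the values of $F$ and $G$ on $\mt_j$. By \eqref{eq:dict} and (M), $H(\bF_J|X_J,\Theta)$ is negligible.

Let $g(\lambda)$ be the mean of $H(X_I,\bF_I|\Theta)$ over a set $I$ that contains each position independently with probability $\lambda$. By submodularity $g$ is concave, and $g(0)=0$. Therefore
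\[
\e\sum_{j\notin J}H(X_j,\bF_j|X_J,\bF_J,\Theta)=\tfrac12g'(\tfrac12)\le g(\tfrac12)\le\tfrac12nL+o(nL).
\]
On the other hand,
\[
\e\sum_{j\notin J}H(X_j|X_J,\bF_J,\Theta)\ge H(X)-H(\Theta)-g(\tfrac12)\ge\tfrac12nL-o(nL).
\]
Put $\Sigma=(E_J,\bF_J,\bG_J,\Theta)$. Subtracting shows that $\e\sum_{j\notin J}H(\bF_j|X_j,\Sigma)$ is negligible, and so is its mirror image. By superadditivity, the average of $\sum_{j\notin J}D(P_{E_j|\Sigma}\|\nu)$ is at most $D(\mu\|\nu^{\otimes n})+H(\Sigma|E_J)$, which is negligible too.

For $j\notin J$ and a given value of $\Sigma$, compare the true law of $(E_j,\bF_j,\bG_j)$ with the \emph{reference law} $\nu\,P_{\bF_j|X_j,\Sigma}\,P_{\bG_j|Z_j,\Sigma}$. Undefined conditional laws are chosen arbitrarily. Let $\Delta_j$ be the divergence of the true law from the reference law. It is at most the sum of the three quantities just bounded, so $\e\sum_{j\notin J}\Delta_j$ is negligible. Choose $\epsilon\to0$ so slowly that this sum is $o(\epsilon nL)$ and $\log L=o(\epsilon L)$.

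For $t\in\mt_j$, call a value $v$ \emph{popular for $F_t$} if
\[
\frac1P\sum_x\Pr(F_t=v|X_j=x,\Sigma)\ge P^{-\epsilon}.
\]
There are at most $P^\epsilon$ such values. Define popularity for $G_t$ in the same way. Call $t$ \emph{twisted} if $(F_t,G_t)$ is an edge other than $E_j$ and neither of its two values is popular.

Under the reference law we can write $F_t=f(X_j)$, where the values $f(x)$ are drawn independently for different $x$. Discard the popular values. By Chernoff's bound, all fibers of $f$ then have size at most $6P^{1-\epsilon}$, except with probability $P2^{-6P^{1-\epsilon}}$. The same holds for $G_t$. By (G3), $t$ is twisted with reference probability $O(P^{-\epsilon/2})$.

So if $|\mt_j|\le L$, the reference probability that $\mt_j$ contains a twisted entry is at most $P^{-\epsilon/3}$. By \eqref{eq:ev}, the true probability is at most $3(\Delta_j+1)/(\epsilon L)$. Let $J^*$ be the set of $j\notin J$ such that $|\mt_j|>L$ or $\mt_j$ contains a twisted entry. It follows that $\e|J^*|=o(n)$.

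Let $\md$ be the set of $t\in\mv$ with $\tau(t)\notin J$ such that $\tau(t)\in J^*$ or $F_t$ is popular. Then
\[
H(F_\md|\Sigma)\le O(n)+L\,\e|J^*|+\e\sum_{j\notin J}H(\bF_j|X_j,\Sigma)+\epsilon L|\mt|,
\]
which is negligible. So is $H(\Sigma|X_J,Z)$, and hence so is $H(F_\md|X_J,Z)$. By \eqref{eq:NE} and (M), $\md\lesssim\md_J$. But by \eqref{eq:dict}, only $o(n)$ entries of $\mv$ with $\tau(t)\notin J$ lie in $\md_J$, in expectation. Hence $\e|\md|=o(n)$. The mirror argument disposes of popular values of $G_t$.

Every remaining entry of $\mv$ with $\tau(t)\notin J$ is untwisted and has no popular value, so it equals $E_{\tau(t)}$. Since $J$ is independent of $(X,Z)$, we conclude that
\begin{equation}\label{eq:copy}
\e\,|\{t\in\mv:(F_t,G_t)\ne E_{\tau(t)}\}|=o(n).
\end{equation}

\emph{Part (5) of the proof: counting labels.}
For each fixed value of $\mo$, consider the following deterministic protocol, extended arbitrarily to all inputs.
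\begin{itemize}
\item Player 1 announces $F_{\md_0}$. Player 2 announces $G_{\me_0}$ and $\varphi^n$.
\item Player 1 announces $\tau$ on $\mv$, and the labels of the entries in $\me_0$. Player 2 announces the labels of the entries in $\md_0$.
\end{itemize}
The inputs that give one transcript form a rectangle $Q\subseteq[P]^n\times[P]^n$, and $H(Q|\mo)$ is negligible. Let $\ell^n=(\ell(E_j))_{j\le n}$. By data processing, \eqref{eq:D} and $H(\mo)=o(n)$,
\begin{equation}\label{eq:split}
\e\log\frac{\mu(Q|\mo)}{\nu^{\otimes n}(Q)}+\e\log\frac{\mu(\ell^n|Q,\mo)}{\nu^{\otimes n}(\ell^n|Q)}\le n(2r+o(1)).
\end{equation}
Both terms are nonnegative. The bound on the first shows that $\e\log(1/\nu^{\otimes n}(Q))$ is negligible. So for fixed $\epsilon\in(0,1/2)$, we have $\nu^{\otimes n}(Q)\ge P^{-\epsilon n/60}$ with probability $1-o(1)$.

Expand the indicator of $\{\ell^n=v\}$ in the characters of $(\mathbb F_2^{3r})^n$. At most $2^{n(h(\epsilon)+3r\epsilon)}$ characters involve $\epsilon n$ or fewer positions. For any other character, tensorizing (G2) bounds its integral over $Q$ by $P^{-\epsilon n/30}$. Hence, for every $v$,
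\[
\nu^{\otimes n}(\ell^n=v|Q)\le2^{-n(3r-h(\epsilon)-3r\epsilon)}+\frac{P^{-\epsilon n/30}}{\nu^{\otimes n}(Q)} .
\]
Letting $\epsilon\to0$ slowly gives $\e\log(1/\nu^{\otimes n}(\ell^n|Q))\ge3rn-o(n)$. The bound on the second term of \eqref{eq:split} now gives
\begin{equation}\label{eq:low}
H(\ell^n|Q,\mo)\ge rn-o(n).
\end{equation}

We also reveal the exceptional set in \eqref{eq:copy}, and the labels of its entries and of those in $\mo$. This has entropy $o(n)$. Define partial maps $\tau_w$ of $[n]$ by $\tau_w(i)=\tau(i,w)$ on the non-exceptional entries of $\mv$. Let $\tau_1$ be the identity. These maps are now known, and so is the label of every entry at which they are undefined.

By (W3), the bit $\ell_{\omega,l}(E_i)$ is either known or determined by $\ell_{\omega,l+1}(E_{\tau_{w_l}(i)})$. So for each triangle $\omega$, at most one bit remains free per cycle of the partial map $\tau_{w_2}\tau_{w_1}\tau_{w_0}$. There are $r$ triangles, and each map has at most $n$ cycles. By \eqref{eq:low}, each map has $n-o(n)$ cycles in expectation. Therefore each has $n-o(n)$ fixed points in expectation.

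\emph{Part (6) of the proof: the action.}
In this part, equalities of maps hold outside $o(n)$ points in expectation. The triangle $(w,w^{-1},1)$ gives $\tau_{w^{-1}}\tau_w=\mathrm{id}$. So $\tau_w$ equals a permutation, and $\tau_{w^{-1}}$ equals its inverse. Choose such a permutation for each free generator; this defines an action on $[n]$. The triangle $(w,w',(ww')^{-1})$ gives $\tau_{ww'}=\tau_{w'}\tau_w$ whenever $w,w',ww'\in\mathbb B$. By induction on word length, $\tau_w(i)=iw$ for all $w\in\mathbb B$. Consequently $F_{i,w}=X_{iw}$ for all $w$ and all but $o(n)$ points $i$.

It remains to exclude accidental equalities. Fix $w$, and let $\mathcal I$ be the set of $i$ such that $\tau_w(i)$ is defined, $\tau_w(i)\ne i$ and $X_{\tau_w(i)}=X_i$. Given $\Theta$ and $\mathcal I$, the sequence $X$ is determined by its values outside $\mathcal I$ and by one value on each cycle of $\tau_w$ inside $\mathcal I$. There are at most $|\mathcal I|/2$ such cycles. Hence
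\[
nL-O(n)\le H(X)\le O(n)+(n-\e|\mathcal I|/2)L,
\]
and so $\e|\mathcal I|=o(n)$.

Thus $\{w\in K:iw=i\}=\{w\in K:F_{i,w}=X_i\}$ for all but $o(n)$ points, in expectation. By (W2) these points pass. Fixing a suitable outcome of $(X,Z)$ gives finite actions in which a fraction $1-o(1)$ of the points pass. This completes the proof. \hfill\IEEEQED

\end{document}
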